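\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Brr}[1]{{}_{#1}\Br}

\title[A short construction of Beli's symbols]{A short construction of Beli's symbols in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field of characteristic $p$. To Witt vectors $a\in W_m(K)$ and $b\in W_n(K)$ Beli attached a quotient of a generalized Weyl algebra. He proved that it is central simple of degree $p^{mn}$, and that its Brauer class $((a,b))_{p^m,p^n}$ satisfies relations which yield a presentation of the $p^n$-torsion of $\Br(K)$.

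We give a short proof of these results for all $p$, $m$, $n$ and $K$. It rests on one formula: conjugation by an Artin--Hasse exponential translates a Witt vector by a Teichm\"uller vector. This formula gives the integrality of the algebra, and its $p$-power iterates show that the quotient is central simple. The relations then come from one bimodule, one substitution and the action of Frobenius on the Brauer group.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a field of characteristic $p$. Its Brauer group is written additively, $[A]$ is the class of a central simple algebra (c.s.a.) $A$, and $\Brr{N}(K)$ is the subgroup killed by $N$. We often use the fact that a morphism between two c.s.a.\ of the same dimension is an isomorphism.

We write $W$ and $W_n$ for the $p$-typical Witt vectors and their truncations of length $n$. The ghost components are $w_i(x)=\sum_{k\leq i}p^kx_k^{p^{i-k}}$, the Verschiebung is $V$, and $[t]=(t,0,0,\ldots)$. In characteristic $p$ the Frobenius $F$ is the ring endomorphism that raises all entries to the power $p$. We have $FV=VF=p$ and we put $\wp=F-1$.

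There are two classical symbols of degree $p$. The Artin--Schreier symbol $[a,b)_p$, for $b\neq0$, is the class of the c.s.a.\ with the relations $z^p-z=a$, $y^p=b$, $yzy^{-1}=z+1$. The symbol $((a,b))_p$ is the class of the c.s.a.\ with the relations $x^p=a$, $y^p=b$, $yx-xy=1$. In the latter algebra $z=xy$ satisfies $yz=(z+1)y$ and $z^p-z=z(z-1)\cdots(z-p+1)=x^py^p=ab$. Thus $((a,b))_p=[ab,b)_p$ when $b\neq0$. A theorem of Kato [GS, Theorem 9.2.4 and Proposition 9.2.5] can therefore be stated as follows: $a\diff b\mapsto((a,b))_p$ defines an isomorphism
\begin{equation}\label{kato}
\Omega^1(K)/\langle\diff u,\ \wp(u)\dlog v\mid u\in K,\ v\in K^\times\rangle\xrightarrow{\ \sim\ }\Brr p(K).
\end{equation}
Here $\Omega^1$ denotes absolute K\"ahler differentials, $\dlog v=v^{-1}\diff v$, and $\langle\ \rangle$ is the additive subgroup generated.

In [B1] Beli extended the second symbol to a map
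$$((\cdot,\cdot))_{p^m,p^n}:W_m(K)\times W_n(K)\to\Br(K),$$
using quotients of certain Weyl algebras $B_{m,n}(K)$. His main result has four parts, and we prove all of them.
\begin{itemize}
\item The quotients are c.s.a.\ of degree $p^{mn}$ ([B1, Theorem 4.5], here Theorem \ref{csa}).
\item The symbol is bilinear and skew-symmetric, depends only on $a$ modulo $F^n$ and $b$ modulo $F^m$, and satisfies a three-term relation when $m=n$ ([B1, Theorem 4.6], here Theorem \ref{rules}).
\item $F$ and $V$ are adjoint ([B1, Theorem 5.2], here Theorem \ref{adjoint}).
\item The isomorphism \eqref{kato} generalizes to $\Brr{p^n}(K)$ ([B1, Theorem 5.10], here Theorem \ref{rep}).
\end{itemize}
The integrality theorem needed to define $B_{m,n}(K)$ is proved in \S2, and the Azumaya property in the appendix. As in [B1], we do not compare these symbols for general $n$ with the ones defined in [B2] through cyclic algebras.

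The proof in [B1] determines the subalgebras generated by Frobenius twists of the generators, computes their centralizers, obtains simplicity by a descent on triples of integers, and obtains adjointness from two double centralizer arguments. We need none of these steps. We show instead that the translation $x\mapsto x+V^i[s]$ is inner (Lemma \ref{shift}). Since an inner automorphism fixes the center and preserves ideals, central simplicity follows by taking a leading coefficient. Next we treat $F$ \emph{before} bilinearity, by a dimension count (Lemma \ref{frob}). After that a single substitution gives both bilinearity and the three-term relation, and the statements about $V$ follow formally.

Several ideas are borrowed. The use of an exponential series for integrality, and of ghost components for checking substitutions, is from [B1]. Lemma \ref{grad} extends the substitution of [B1, Lemma 2.22], which for $n=1$ goes back to [BK, 8.1.1]. The computation in Lemma \ref{wp} is that of [B1, Lemma 5.11], and the plan of deducing Theorem \ref{rep} from \eqref{kato} by induction is that of [B2, Theorem 4.10]. Lemma \ref{conj} is a $p$-typical form of the familiar shift operator in the Heisenberg algebra of symmetric functions; for the integral form of that algebra see [S, \S4.3]. We were also guided by the Artin--Hasse duality of finite Witt groups [D, III.4] and by the construction of Azumaya algebras as smash products for dual Hopf algebras ([GH], see also [C]). Neither of these two results is used.

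No result of [B1] or [B2] is assumed. We use the basic theory of Witt vectors, Weyl algebras over $\QQ$ and Brauer groups, and the $p$-integrality of the Artin--Hasse series. Kato's theorem \eqref{kato} enters only as the case $n=1$ of Theorem \ref{rep}, which is also its role in [B1] and [B2].

\section{The $B$ algebra over $\ZZ$}

We write $[u,v]=uv-vu$. Inside a noncommutative algebra, Witt vector operations are applied only to vectors whose entries all commute with one another.

\begin{definition}
Let $B(\QQ)$ be the Weyl algebra over $\QQ$ with generators $X_i,Y_i$, $i\geq0$, and relations
\begin{equation}\label{weyl}
[X_i,X_j]=[Y_i,Y_j]=0,\qquad[Y_j,X_i]=\delta_{i,j}p^i.
\end{equation}
Let $x\in W(\QQ[X])$ and $y\in W(\QQ[Y])$ be the Witt vectors with $w_i(x)=X_i$ and $w_i(y)=Y_i$. The finite products $x^\mu y^\nu=\prod_ix_i^{\mu_i}\prod_jy_j^{\nu_j}$ are called ordered monomials.
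\end{definition}

The products $X^\mu Y^\nu$ are a basis of $B(\QQ)$. For every $m$ we have
$$\ZZ[1/p][x_0,\ldots,x_{m-1}]=\ZZ[1/p][X_0,\ldots,X_{m-1}],$$
and likewise for $y$. Hence the ordered monomials are also a basis, and their $\ZZ[1/p]$-span is a subring. Those that involve only $x_0,\ldots,x_{m-1},y_0,\ldots,y_{n-1}$ are a basis of the Weyl algebra $B_{m,n}(\QQ)$ on $X_0,\ldots,X_{m-1},Y_0,\ldots,Y_{n-1}$.

By \eqref{weyl}, exchanging $X_i$ and $Y_i$ for all $i$ defines an anti-automorphism $\tau$ of $B(\QQ)$. It satisfies $\tau(x^\mu y^\nu)=x^\nu y^\mu$.

Our main tool is the series
$$U(t)=\exp\Big(\sum_{l\geq0}Y_l\,\frac{t^{p^l}}{p^l}\Big)=\sum_{k\geq0}h_kt^k,$$
where $t$ is a central variable.

\begin{lemma}\label{conj}
(i) We have $h_k\in\ZZ_{(p)}[y_j\mid p^j\leq k]$, and the $h_k$ generate the $\ZZ_{(p)}$-algebra $\ZZ_{(p)}[y]$.

(ii) For every $f\in\QQ[x]$ we have $U(t)f(x)U(t)^{-1}=f(x+[t])$.
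\end{lemma}

\begin{proof}
(i) The Artin--Hasse series $E(T)=\exp(\sum_lT^{p^l}/p^l)=1+T+\cdots$ has coefficients in $\ZZ_{(p)}$. Substituting $Y_l=w_l(y)$ gives $U(t)=\prod_jE(y_jt^{p^j})$. This proves the first claim. It also shows that $h_{p^j}\in y_j+\ZZ_{(p)}[y_0,\ldots,y_{j-1}]$, which proves the second.

(ii) Let $S=\log U(t)$. Then $[S,X_i]=t^{p^i}$ is central, so
$$U(t)X_iU(t)^{-1}=\exp(\ad S)(X_i)=X_i+t^{p^i}=w_i(x+[t]).$$
Thus the formula holds for $f=w_i$, and these polynomials generate $\QQ[x]$.
\end{proof}

\begin{theorem}\label{integral}
The $\ZZ$-span $B(\ZZ)$ of the ordered monomials is a subring of $B(\QQ)$.
\end{theorem}

\begin{proof}
Let $L$ be their $\ZZ_{(p)}$-span. For $f\in\ZZ_{(p)}[x]$ and $g\in\ZZ_{(p)}[y]$ we have
$$U(t)f(x)g(y)=f(x+[t])\,U(t)g(y)\in L[[t]],$$
because Witt addition is given by integral polynomials. So $h_kL\subseteq L$ for all $k$, and Lemma \ref{conj}(i) gives $y_jL\subseteq L$ for all $j$. Clearly $x_iL\subseteq L$, so $L$ is a ring. Its intersection with the $\ZZ[1/p]$-span, which is also a ring, is $B(\ZZ)$.
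\end{proof}

\noindent{\bf Remark.} The same argument proves the integrality for universal Witt vectors [B1, Theorem 2.14]. One replaces $U(t)$ by $\exp(\sum_{k\geq1}w_k(y)t^k/k)=\prod_{k\geq1}(1-y_kt^k)^{-1}$, in the universal indexing, and $\ZZ_{(p)}$ by $\ZZ$.

\begin{definition}
For $m,n\geq0$ let $B_{m,n}(\ZZ)=B(\ZZ)\cap B_{m,n}(\QQ)$. For a commutative ring $R$ let $B(R)=R\otimes B(\ZZ)$ and $B_{m,n}(R)=R\otimes B_{m,n}(\ZZ)$.
\end{definition}

These algebras are free over $R$ on their ordered monomials. In particular, $B_{m,n}(R)\subseteq B_{m,n+1}(R)\subseteq B(R)$, and $\tau$ induces an anti-isomorphism $B_{m,n}(R)\to B_{n,m}(R)$.

Let $c_{i,j}(x,y)$ be the expansion of $[y_j,x_i]\in B_{i+1,j+1}(\ZZ)$ in ordered monomials. The next statement shows that our algebras are the $p$-typical ones of [B1, Definition 3 and \S3].

\begin{proposition}
The $R$-algebra $B_{m,n}(R)$ is presented by the generators $x_0,\ldots,x_{m-1}$, $y_0,\ldots,y_{n-1}$ and the relations $[x_i,x_j]=0$, $[y_i,y_j]=0$, $[y_j,x_i]=c_{i,j}(x,y)$.
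\end{proposition}

\begin{proof}
Give $X_i,Y_i,x_i,y_i$ the weight $p^i$. The polynomials $w_i$ are homogeneous, and by \eqref{weyl} the generators $X_i,Y_j$ commute modulo lower weight. So all terms of $c_{i,j}$ have weight less than $p^i+p^j$. Hence, in the algebra with the given presentation, every word is an ordered monomial plus a combination of words of lower weight. By induction the ordered monomials span this algebra. They map to a basis of $B_{m,n}(R)$, so the natural morphism is bijective.
\end{proof}

\section{The $B$ algebra in characteristic $p$}

In this section $R$ has characteristic $p$. For $i\geq0$ put
$$U_i(s)=\sum_{k\geq0}h_k^{p^i}s^k\in B(R)[[s]].$$
This series has constant term $1$ and commutes with every $y_j$.

\begin{lemma}\label{shift}
Conjugation by $U_i(s)$ sends $x$ to $x+V^i[s]$, entry by entry. In particular, it fixes $x_0,\ldots,x_{i-1}$ and sends $x_i$ to $x_i+s$.
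\end{lemma}

\begin{proof}
The formula $U(t)xU(t)^{-1}=x+[t]$ holds over $\ZZ_{(p)}$, hence over $R$. Applying it $p^i$ times, we see that conjugation by $U(t)^{p^i}=U_i(t^{p^i})$ sends $x$ to $x+p^i[t]=x+V^i[t^{p^i}]$. The substitution $s\mapsto t^{p^i}$ is injective, so the lemma follows.
\end{proof}

An ordered monomial $x^\mu y^\nu$ of $B_{m,n}(R)$ is called \emph{reduced} if $\mu_i<p^n$ and $\nu_j<p^m$ for all $i,j$. There are $p^{2mn}$ reduced monomials.

\begin{corollary}\label{free}
The elements $x_i^{p^n}$, $i<m$, and $y_j^{p^m}$, $j<n$, are central in $B_{m,n}(R)$. They generate a polynomial $R$-algebra $Z$, and the reduced monomials are a basis of $B_{m,n}(R)$ over $Z$.
\end{corollary}

\begin{proof}
By Lemma \ref{shift}, every $h_k^{p^m}$ commutes with $x_0,\ldots,x_{m-1}$. By Lemma \ref{conj}(i), $y_j$ is a polynomial over $\FF_p$ in the $h_k$, so $y_j^{p^m}$ is a polynomial in the $h_k^{p^m}$. Hence $y_j^{p^m}$ is central in $B_{m,n}(R)$. Applying this to $B_{n,m}(R)$ and using $\tau$, we see that $x_i^{p^n}$ is central too. The rest follows from the basis of ordered monomials, by dividing the exponents with remainder.
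\end{proof}

\section{The algebras $A_{m,n}(a,b)$ and the symbols $((\cdot,\cdot))_{p^m,p^n}$}

\begin{definition}
For $m,n\geq0$, $a\in W_m(K)$ and $b\in W_n(K)$ let
$$A_{m,n}(a,b)=B_{m,n}(K)/(x_i^{p^n}-a_i,\ y_j^{p^m}-b_j\mid i<m,\ j<n).$$
\end{definition}

In other words, we impose $F^nx=a$ and $F^my=b$. This is the algebra $A_{((a,b))_{p^m,p^n}}$ of [B1]. We also allow $a,b\in W(K)$, in which case they are to be truncated.

By Corollary \ref{free}, the reduced monomials are a $K$-basis of $A_{m,n}(a,b)$. Equivalently, multiplication is a bijection
\begin{equation}\label{basis}
\frac{K[x_0,\ldots,x_{m-1}]}{(x_i^{p^n}-a_i)_i}\otimes_K\frac{K[y_0,\ldots,y_{n-1}]}{(y_j^{p^m}-b_j)_j}\longrightarrow A_{m,n}(a,b).
\end{equation}
Also, $\tau$ induces an anti-isomorphism $A_{m,n}(a,b)\to A_{n,m}(b,a)$, which sends reduced monomials to reduced monomials.

\begin{theorem}\label{csa}
The algebra $A=A_{m,n}(a,b)$ is central simple over $K$, of degree $p^{mn}$.
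\end{theorem}

\begin{proof}
We know that $\dim_KA=p^{2mn}$. Let $\xi\in A\setminus K$, expanded in reduced monomials. We claim that $\xi$ is not central, and that the ideal $A\xi A$ contains a nonzero element whose expansion involves fewer of the generators. This implies that the center is $K$ and, by iteration, that every nonzero ideal contains a nonzero scalar.

After applying $\tau$ if necessary, we may assume that some $x_i$ occurs in $\xi$. Take the largest such $i$ and write
$$\xi=\sum_{k=0}^dx_i^k\xi_k,\qquad0<d<p^n,\quad\xi_d\neq0,$$
where the $\xi_k$ involve only $x_0,\ldots,x_{i-1}$ and the $y_j$. By Lemma \ref{conj}(i), the coefficients of $U_i(s)$ in degrees less than $p^n$ lie in $B_{m,n}(K)$. So $U_i(s)$ defines a unit $u$ of $A[s]/(s^{p^n})$, and Lemma \ref{shift} gives
$$u\xi u^{-1}=\sum_{k=0}^d(x_i+s)^k\xi_k.$$
The coefficient of $s^d$ on the right is $\xi_d\neq0$. Hence $u\xi u^{-1}\neq\xi$, so $\xi$ is not central. All coefficients on the left lie in $A\xi A$, so $\xi_d\in A\xi A$. This proves the claim.
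\end{proof}

\begin{definition}
We put $((a,b))_{p^m,p^n}=[A_{m,n}(a,b)]\in\Br(K)$ and $((a,b))_{p^n}=((a,b))_{p^n,p^n}$.
\end{definition}

The symbol vanishes if $m=0$ or $n=0$. For $m=n=1$ it is the symbol of the introduction, since $[y_0,x_0]=1$. The anti-isomorphism $\tau$ gives
\begin{equation}\label{skew}
((a,b))_{p^m,p^n}=-((b,a))_{p^n,p^m}.
\end{equation}

\begin{lemma}\label{frob}
For $a,b\in W(K)$ and $m,n\geq0$ we have
$$((Fa,b))_{p^m,p^{n+1}}=((a,b))_{p^m,p^n}=((a,Fb))_{p^{m+1},p^n}.$$
Consequently $((F^na,b))_{p^m,p^n}=((a,F^mb))_{p^m,p^n}=0$. In particular, $((a,0))_{p^m,p^n}=0$.
\end{lemma}

\begin{proof}
Let $A=A_{m,n+1}(Fa,b)$ and $A'=A_{m,n}(a,b)$. Put $z_i=x_i^{p^n}-a_i$ and consider the right $A$-module
$$M=A\Big/\sum_{i<m}z_iA.$$
The relations on $x$ in $A$ are $z_i^p=0$. Under the bijection \eqref{basis} for $A$, passing to $M$ replaces the first factor $K[x]/(z_i^p)_i$ by $K[x]/(z_i)_i$. So $\dim_KM=p^{mn}p^{m(n+1)}=\deg A'\cdot\deg A$.

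The $z_i$ are central in $B_{m,n}(K)$, so $B_{m,n}(K)$ acts on $M$ by left multiplication. The elements $z_i$ and $y_j^{p^m}-b_j$ act as zero, so this is an action of $A'$. We obtain a morphism $A'\otimes_KA^{op}\to\End_K(M)$ between c.s.a.\ of the same dimension. Hence $[A']=[A]$, which is the first equality. The second follows from it by \eqref{skew}. Iterating them until one of the lengths is $0$ gives the remaining claims.
\end{proof}

\begin{lemma}\label{grad}
Let $\Phi\in\ZZ[T_1,\ldots,T_r]$ have degree at most $1$ in each variable, and put $\Phi_k=\partial\Phi/\partial T_k$. Then for all $\mathbf a=(a^{(1)},\ldots,a^{(r)})\in W_n(K)^r$ we have
$$\sum_{k=1}^r((a^{(k)},\Phi_k(\mathbf a)))_{p^n}=0.$$
\end{lemma}

\begin{proof}
In $B_{n,n}(\QQ)^{\otimes r}$ we mark the elements of the $k$th factor by a superscript $(k)$. Put $\mathbf x=(x^{(1)},\ldots,x^{(r)})$ and $\mathbf X_i=(X_i^{(1)},\ldots,X_i^{(r)})$. The assignment
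$$X_i^{(k)}\mapsto X_i^{(k)},\qquad Y_i^{(k)}\mapsto Y_i^{(k)}+\Phi_k(\mathbf X_i)$$
defines an endomorphism $\sigma$. Indeed, the only relations that are not evidently preserved are those between two $Y$'s, and
$$[Y_i^{(k)}+\Phi_k(\mathbf X_i),\,Y_j^{(l)}+\Phi_l(\mathbf X_j)]=\delta_{i,j}p^i\Big(\frac{\partial\Phi_l}{\partial T_k}-\frac{\partial\Phi_k}{\partial T_l}\Big)(\mathbf X_i)=0.$$
Since $\Phi_k$ does not involve $T_k$, the entries of $y^{(k)}$ commute with those of the Witt vector $\Phi_k(\mathbf x)$. Comparing ghost components, we get
$$\sigma(x^{(k)})=x^{(k)},\qquad\sigma(y^{(k)})=y^{(k)}+\Phi_k(\mathbf x).$$
These formulas have integer coefficients. So $\sigma$ preserves $B_{n,n}(\ZZ)^{\otimes r}$ and induces an endomorphism of $B_{n,n}(K)^{\otimes r}$.

In $\bigotimes_kA_{n,n}(a^{(k)},0)$ we have $F^nx^{(k)}=a^{(k)}$ and $F^n(y^{(k)}+\Phi_k(\mathbf x))=\Phi_k(\mathbf a)$. Thus $\sigma$ induces a morphism
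$$\bigotimes_kA_{n,n}(a^{(k)},\Phi_k(\mathbf a))\longrightarrow\bigotimes_kA_{n,n}(a^{(k)},0)$$
between c.s.a.\ of the same dimension. The target is split by Lemma \ref{frob}.
\end{proof}

\begin{theorem}\label{rules}
Let $m,n\geq0$ and $a,b,c,d\in W(K)$.

(i) $((a+F^nc,b+F^md))_{p^m,p^n}=((a,b))_{p^m,p^n}$.

(ii) The symbol $((\cdot,\cdot))_{p^m,p^n}$ is additive in each variable.

(iii) $((a,b))_{p^m,p^n}=-((b,a))_{p^n,p^m}$.

(iv) $((a,bc))_{p^n}+((b,ac))_{p^n}+((c,ab))_{p^n}=0$.
\end{theorem}

\begin{proof}
Part (iii) is \eqref{skew}, and (iv) is Lemma \ref{grad} for $\Phi=T_1T_2T_3$. For $\Phi=T_1(T_2+T_3)$ the lemma reads
$$((a,b+c))_{p^n}+((b,a))_{p^n}+((c,a))_{p^n}=0.$$
Together with (iii), this proves (ii) when $m=n$. The general case follows, because $((a,b))_{p^m,p^n}=((F^ma,F^nb))_{p^{m+n}}$ by Lemma \ref{frob}. Finally, (i) follows from (ii) and Lemma \ref{frob}.
\end{proof}

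\begin{corollary}\label{alpha}
The values of $((\cdot,\cdot))_{p^m,p^n}$ are killed by $p^{\min\{m,n\}}$. The rule $a\diff b\mapsto((a,b))_{p^n}$ defines a group morphism $\alpha_{p^n}:\Omega^1(W_n(K))\to\Brr{p^n}(K)$, which vanishes on $\diff W_n(K)$.
\end{corollary}

\begin{proof}
The first claim follows from (ii), since $p^k$ kills $W_k(K)$. For a commutative ring $S$, the group $\Omega^1(S)$ is the quotient of $S\otimes_\ZZ S$ by the elements $a\otimes bc-ab\otimes c-ac\otimes b$. So $\alpha_{p^n}$ exists by (ii)--(iv). Also $\alpha_{p^n}(\diff b)=((F^n1,b))_{p^n}=0$.
\end{proof}

\section{Frobenius, Verschiebung and the representation theorem}

We use the classical fact that extension of scalars along $\varphi:K\to K$, $u\mapsto u^p$, is multiplication by $p$ on $\Br(K)$ (see [J, \S4.1]). To verify it, extend $\varphi$ to the $p$th power map of a separable closure $K_s$. This map commutes with $\Gal(K_s/K)$. So the induced endomorphism of $\Br(K)=H^2(\Gal(K_s/K),K_s^\times)$ raises each cocycle to the power $p$.

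\begin{lemma}\label{level}
For $a,b\in W(K)$ we have $((a,b))_{p^m,p^n}=p\,((a,b))_{p^{m+1},p^{n+1}}$.
\end{lemma}

\begin{proof}
By Lemma \ref{frob}, the left side is the class of $A_{m+1,n+1}(Fa,Fb)$. Since $B_{m+1,n+1}(K)$ is defined over $\FF_p$, this algebra is the scalar extension of $A_{m+1,n+1}(a,b)$ along $\varphi$.
\end{proof}

\begin{theorem}\label{adjoint}
Let $a,b\in W(K)$.

(i) For $m\geq0$, $n\geq1$ we have $((Fa,b))_{p^m,p^n}=((a,Vb))_{p^m,p^n}=((a,b))_{p^m,p^{n-1}}$.

(ii) For $m\geq1$, $n\geq0$ we have $((a,Fb))_{p^m,p^n}=((Va,b))_{p^m,p^n}=((a,b))_{p^{m-1},p^n}$.
\end{theorem}

\begin{proof}
Using in turn Lemma \ref{frob}, the relation $FV=p$ and Lemma \ref{level}, we get
$$((a,Vb))_{p^m,p^n}=((Fa,FVb))_{p^{m+1},p^{n+1}}=p\,((Fa,b))_{p^{m+1},p^{n+1}}=((Fa,b))_{p^m,p^n}.$$
The last term is $((a,b))_{p^m,p^{n-1}}$ by Lemma \ref{frob}. This proves (i), and (ii) follows by \eqref{skew}.
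\end{proof}

\begin{definition}
For $n\geq1$ let $G_n$ be the quotient of $\Omega^1(W_n(K))$ by the subgroup generated by the elements
$$Fa\diff b-a\diff Vb\quad(a,b\in W_n(K)),\qquad\wp([u])\dlog[v]\quad(u\in K,\ v\in K^\times).$$
\end{definition}

\begin{lemma}\label{wp}
The morphism $\alpha_{p^n}$ factors through $G_n$.
\end{lemma}

\begin{proof}
It kills the elements of the first kind by Theorem \ref{adjoint}. For those of the second kind put $a=[u]$ and $e=[v]$. Using Lemma \ref{frob}, then Corollary \ref{alpha} with $\diff(e^p)=pe^{p-1}\diff e$, and then Lemma \ref{level}, we get
$$((e^{-1}a,e))_{p^n}=((e^{-p}Fa,e^p))_{p^{n+1}}=p\,((e^{-1}Fa,e))_{p^{n+1}}=((e^{-1}Fa,e))_{p^n}.$$
This says that $\alpha_{p^n}(\wp(a)\dlog e)=0$.
\end{proof}

For $1\leq k\leq n$, truncation gives a surjection $\Omega^1(W_n(K))\to\Omega^1(W_k(K))$. Its kernel is generated as a group by the forms $(V^ka)\diff b$ and $a\diff V^kb$. It maps the defining relations of $G_n$ onto those of $G_k$. So it induces a surjection $\pi_k:G_n\to G_k$, whose kernel is generated by the same forms. By Lemma \ref{level},
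\begin{equation}\label{compat}
\alpha_{p^k}\circ\pi_k=p^{n-k}\alpha_{p^n}.
\end{equation}

\begin{lemma}\label{kernels}
If $n\geq2$ then $p\ker\pi_{n-1}=0$ and $\ker\pi_1\subseteq pG_n$.
\end{lemma}

\begin{proof}
The first claim holds because $pV^{n-1}=V^nF=0$ on $W_n(K)$.

In $G_n$ we have $\diff b=\diff Vb=\cdots=\diff V^nb=0$ for every $b$. Applied to a product, this gives $a\diff b=-b\diff a$ in $G_n$. Hence $\ker\pi_1$ is generated by the elements $a\diff Vb=Fa\diff b=-b\diff Fa$. Write $a=[a_0]+Vc$. Then $Fa=[a_0]^p+pc$, so $b\diff Fa$ is divisible by $p$ already in $\Omega^1(W_n(K))$.
\end{proof}

\begin{theorem}\label{rep}
For every $n\geq1$ the map $\alpha_{p^n}:G_n\to\Brr{p^n}(K)$, $a\diff b\mapsto((a,b))_{p^n}$, is an isomorphism.
\end{theorem}

\begin{proof}
For $n=1$ the relations of the first kind are the forms $a^p\diff b=\diff(a^pb)$, which make up $\diff K$. So the statement is \eqref{kato}. Let $n\geq2$ and assume the statement for $n-1$.

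Suppose that $\alpha_{p^n}(\omega)=0$. By \eqref{compat} and the case $n=1$ we have $\pi_1\omega=0$, so $\omega=p\eta$ for some $\eta\in G_n$, by Lemma \ref{kernels}. Now $\alpha_{p^{n-1}}(\pi_{n-1}\eta)=\alpha_{p^n}(p\eta)=0$, so $\pi_{n-1}\eta=0$. By Lemma \ref{kernels} again, $\omega=p\eta=0$.

Let $\beta\in\Brr{p^n}(K)$. Choose $\omega\in G_n$ with $\alpha_p(\pi_1\omega)=p^{n-1}\beta$. By \eqref{compat}, $\beta-\alpha_{p^n}(\omega)$ is killed by $p^{n-1}$. So it equals $\alpha_{p^{n-1}}(\pi_{n-1}\eta)=\alpha_{p^n}(p\eta)$ for some $\eta\in G_n$. Hence $\beta=\alpha_{p^n}(\omega+p\eta)$.
\end{proof}

\appendix

\section{The Azumaya property of $B_{m,n}(R)$}

Let $R$ be a commutative ring of characteristic $p$ and let $Z$ be as in Corollary \ref{free}. We recover [B1, Theorem A.2] from the usual fibre criterion [G, Th\'eor\`eme 5.1]: an algebra which is free of finite rank over a commutative ring is Azumaya over that ring if its fibres over all residue fields are central simple.

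\begin{theorem}
The algebra $B_{m,n}(R)$ is Azumaya of degree $p^{mn}$ over $Z$. In particular, its center is $Z$.
\end{theorem}

\begin{proof}
It is free of rank $p^{2mn}$ over $Z$ by Corollary \ref{free}. Let $\kappa$ be a residue field of $Z$ and let $a_i,b_j\in\kappa$ be the images of $x_i^{p^n},y_j^{p^m}$. Then $B_{m,n}(R)\otimes_Z\kappa$ is the $\kappa$-algebra $A_{m,n}(a,b)$, which is central simple by Theorem \ref{csa}.
\end{proof}

\end{document}
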